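\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theor0}{Theorem}
\newtheorem{theor}{Theorem}[section]
\newtheorem{utver}[theor]{Assertion}
\newtheorem{sledst}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{exa}[theor]{Example}
\newtheorem*{rem}{Remark}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\CC}{CC}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\PP{\mathbb P}
\def\E{\mathcal E}
\def\one{\mathbf 1}
\def\e{\mathbf e}

\begin{document}

\begin{center}
{\Large Determinantal singularities of arbitrary rank\\ and Newton polyhedra}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
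\end{center}

Let $A$ be an $m\times k$ matrix of holomorphic germs on $(\C^n,0)$, and let $0\leqslant r<m\leqslant k$. The set $X=\{\rk A\leqslant r\}$ has expected codimension $c=(m-r)(k-r)$. One would like to read the following from the Newton polyhedra $\Delta_{ij}$ of the entries:
\begin{quote}
A) the multiplicity of $X$;

B) the Euler characteristic of the Milnor fiber of a function on $X$, and the radial index of a 1-form on $X$.
\end{quote}
For $r=0$ the set $X$ is a complete intersection, and the answers are known (see \cite{Oka}, \cite{E1}). Esterov \cite{E1}, \cite{E2} treated maximal minors, that is, $r=m-1$. For polyhedra that meet all coordinate axes he solved A (see also \cite{Bi}), and he solved B in the range $n\leqslant 2(k-m+2)$, where the singularity is isolated. For smaller minors, Dalbelo, Hartmann and Varella \cite{DHV} proved that non-degenerate families of isolated singularities are equisingular, assuming that $\Delta_{ij}$ depends only on $j$.

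We solve A and B for every rank, every dimension and arbitrary polyhedra. Here is a special case with a particularly short answer. Call a Newton polyhedron \textit{convenient} if it meets all coordinate axes and misses the origin, and let $L$ be the Newton polyhedron of a generic linear form. For convenient polyhedra in $\R^n_+$, let $\vol(\Delta_1\cdots\Delta_n)$ be the symmetric multilinear function with $\vol(\Delta^n)=n!\,\mathrm{Vol}(\R^n_+\setminus\Delta)$. We apply $\vol$ to a power series by keeping its terms of degree $n$. For $J\subset\{1,\ldots,n\}$ put $\Delta^J=\Delta\cap\R^J$, regarded as a polyhedron in $\R^J$.

Given a set $S$ of cells of the $m\times k$ rectangle, draw two crossing pipes in each cell of $S$, and two elbows, west--north and south--east, in each of the other cells. Let $\rk S$ be the number of pipes that join the west side of the rectangle to its north side.

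\begin{theor0}\label{th0}
Let $n\geqslant c$, and let $\Delta_0$ and $\Delta_{ij}$ be convenient polyhedra with
\begin{equation}\label{monge}
\Delta_{ij}+\Delta_{i'j'}\subset\Delta_{ij'}+\Delta_{i'j}\quad\mbox{for } i<i',\ j<j'
\end{equation}
(for example, $\Delta_{ij}=P_i+Q_j$). For generic leading coefficients, the multiplicity of $X$ equals
$$\sum_{\rk S\leqslant r,\ |S|=c}\vol\Bigl(L^{n-c}\prod_{(i,j)\in S}\Delta_{ij}\Bigr),$$
and the Milnor fiber of a function on $X$ with Newton polyhedron $\Delta_0$ has Euler characteristic
$$\sum_{J\ne\varnothing}\ \sum_{\rk S\leqslant r}\vol\biggl(\frac{\Delta_0^J}{1+\Delta_0^J}\cdot\frac{\prod_{(i,j)\in S}\Delta^J_{ij}}{\prod_{i,j}(1+\Delta^J_{ij})}\biggr).$$
\end{theor0}

The paper goes beyond this statement in three ways.

\textbf{(1)} Neither convenience nor condition (\ref{monge}) is needed, once the sum over pipes is replaced by a sum over the components of Gr\"obner degenerations of the conormal varieties of the rank strata (Subsection \ref{ssdet}). The conditions of general position are explicit, and for the multiplicity of a matrix with convenient polyhedra the condition is necessary and sufficient.

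\textbf{(2)} In rank or corank at most 2 we describe all these degenerations by trees. In higher rank we have no such description without (\ref{monge}). We show that the multiplicities already encode the realizability of all matroids of rank $r$ (Subsection \ref{sspipes}).

\textbf{(3)} The formula of \cite{E1} for the radial index requires the components of the 1-form to have almost equal Newton polyhedra, and Esterov asks how to remove this requirement. We answer this in his setting, for isolated singularities given by maximal minors (Subsection \ref{ssforms}).

Section \ref{s1} contains the statements, and Section \ref{s2} collects the tools. Section \ref{s3} proves a formula for the preimage of an arbitrary cone under a non-degenerate map, and then the results of Section \ref{s1}.

\section{Applications}\label{s1}

\subsection{Volumes of piecewise polynomial functions}\label{ssvol}

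A \textit{Newton polyhedron} is the convex hull of $\mathcal A+\R^n_+$ for a set $\mathcal A\subset\Z^n_+$. We identify a non-empty polyhedron $\Delta$ with its support function $\Delta(\gamma)=\min_\Delta\gamma$. The notation $\gamma>0$ means that $\gamma$ is an integer covector with positive coordinates.

Let $P$ be a continuous function on the space of covectors $\R^n$ which is a homogeneous polynomial $P_\sigma$ on each maximal cone $\sigma$ of a simple (unimodular) fan. Let $b_{\sigma,\delta}$ be the linear functions dual to the generators $\delta$ of $\sigma$. For a primitive covector $\gamma$, subdivide the fan so that $\gamma$ generates a ray. Put
$$\vol P=(-1)^{n-1}\sum_\sigma\frac{P_\sigma}{\prod_\delta b_{\sigma,\delta}},\qquad
\vol_\gamma P=(-1)^{n-1}\sum_{\sigma\ni\gamma}\frac{P_\sigma}{\prod_{\delta\ne\gamma}b_{\sigma,\delta}},$$
where $\deg P=n$ and $\deg P=n-1$ respectively. For a series we take its component of that degree. If $P$ is given only on $\R^n_+$, then $\vol_\gamma P$ makes sense for $\gamma>0$. If it also vanishes on the boundary of $\R^n_+$, we extend it by zero.

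Such functions $P$ are the equivariant Chow classes of the toric variety, a piecewise linear $h$ corresponding to the divisor $\sum h(\gamma)D_\gamma$. The two sums above are the integrals of $P$ over the variety and over $D_\gamma$; see \cite{Br}. Hence they are numbers that do not depend on the fan, and they have the following standard properties.

(V1) $\vol_\gamma P=0$ if $P$ is piecewise polynomial on a simple fan that has no ray through $\gamma$, or if $P$ is a linear function times a continuous piecewise polynomial.

(V2) $\vol(hP)=\sum_\gamma h(\gamma)\vol_\gamma P$ for piecewise linear $h$. This is zero for linear $h$.

(V3) For a product of $n$ convenient polyhedra, $\vol$ has the same meaning as in the introduction. For a product of $n$ polytopes, it is $-n!$ times their mixed volume. For a product of $n-1$ polyhedra, $\vol_\gamma$ is $(n-1)!$ times the lattice mixed volume of their faces supported by $\gamma$.

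\subsection{Limits of the rank strata}\label{sslim}

Let $E$ be a finite set, and let $(y_e,\xi_e)_{e\in E}$ be the coordinates on $T^*\C^E$. For $w\in\Z^E$ and a cycle $W$ in $\C^E$, let $\lim_wW$ be the limit of $t^{-w}W$ as $t\to0$. For a variety $W$, this is the cycle of the ideal of lowest order terms. For cycles in $T^*\C^E$ we use the same notation with the weights $(w,-w)$; such limits of conormal varieties are also studied in \cite{BB}.

Let $\varphi$ be a constructible function on $\C^E$ that is invariant under dilations. Its characteristic cycle $\CC(\varphi)$ is defined by linearity and the rule $\CC(\Eu_V)=(-1)^{\codim V}N_V$, where $\Eu_V$ is the local Euler obstruction and $N_V$ is the conormal variety. Let $\psi_w\varphi$ be the nearby cycle function of the family $\varphi(t^wy)$ at $t=0$. Equivalently, $\CC(\psi_w\varphi)=\lim_w\CC(\varphi)$; see Subsection \ref{sscf}.

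The Gr\"obner fans \cite{St} of the components of $\CC(\varphi)$ divide $\R^E$ into finitely many open \textit{chambers}. On a chamber the limit is constant, and therefore invariant under the torus $(\C^*)^E$. Thus
$$\lim\nolimits_w\CC(\varphi)=\sum_{B\subset E}n_B\Lambda_B,\qquad \psi_w\varphi=\sum_{S\subset E}\mu_S\one_{O_S},$$
where $\Lambda_B$ is the conormal variety of $\{y_e=0,\ e\in B\}$, and $O_S=\{y\mid y_e=0\Leftrightarrow e\in S\}$.

\begin{defin}
On each chamber we put
$$s_\varphi(w)=\sum_B(-1)^{|B|}n_B\prod_{e\in B}\frac{w_e}{1+w_e}=\sum_S\mu_S\frac{\prod_{e\in S}w_e}{\prod_{e\in E}(1+w_e)}.$$
For a collection of non-empty polyhedra $\Delta=(\Delta_e)$, the series $s_\varphi(\Delta)$ is obtained by substituting $w=\Delta(\gamma)$. On a wall we use any adjacent chamber.
\end{defin}

We shall see in Lemma \ref{orbit} that the choice of chamber is immaterial, and that the components of $s_\varphi(\Delta)$ are continuous piecewise polynomials in $\gamma$. The series is multiplicative under exterior products of functions. It can be viewed as a counterpart, for subsets of affine space, of Esterov's tropical characteristic classes \cite{E3}.

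Now let $E$ be the set of cells of the $m\times k$ rectangle, and let $V_r$ be the variety of matrices of rank at most $r$. Its conormal variety is
\begin{equation}\label{conormal}
N_r=\{(y,\xi)\mid \rk y\leqslant r,\ \rk\xi\leqslant m-r,\ y\xi^\top=0,\ \xi^\top y=0\}.
\end{equation}
The value of $\Eu_{V_q}$ at a matrix of rank $p\leqslant q$ is $\binom{m-p}{q-p}$ by \cite{GGR}. Binomial inversion gives
\begin{equation}\label{ccr}
\CC(\one_{V_r})=\sum_{q=0}^r(-1)^{r-q+(m-q)(k-q)}\binom{m-q-1}{r-q}N_q .
\end{equation}
We write $s_r$ for the series of $\one_{V_r}$. It depends only on $m,k,r$, and it is computed from the initial ideals of the varieties (\ref{conormal}). We have $\mu_S=0$ for $|S|<c$. For $|S|=c$, counting points in a transversal slice shows that $\mu_S$ is the multiplicity of $\overline O_S$ in $\lim_wV_r$. So the lowest component of $s_r$ is
$$p_r(w)=\sum_{|S|=c}\mu_S\prod_{e\in S}w_e .$$

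\subsection{Determinantal singularities of arbitrary rank}\label{ssdet}

A germ $f$ is \textit{subordinate} to $\Delta$ if all its exponents lie in $\Delta$. Its \textit{leading coefficients} are those on the bounded faces of $\Delta$. For $\gamma>0$, the \textit{truncation} $f^\gamma$ is the sum of its terms of weight $\Delta(\gamma)$. We apply these notions to maps componentwise, and to a 1-form $\omega$ by writing it in the basis $dx_l/x_l$. Put $T=(\C^*)^n$. The set $X$ carries the structure given by the minors of order $r+1$. Its multiplicity is its length if $n=c$, and is $\infty$ if $\dim X>n-c$.

\begin{theor}\label{thmult}
Let $n\geqslant c$, and let $A$ be subordinate to $\Delta=(\Delta_{ij})$.

1) If the $\Delta_{ij}$ are convenient, then the multiplicity of $X$ is at least
$$\vol\bigl(L^{n-c}\,p_r(\Delta)\bigr).$$
Equality holds if and only if, for a generic linear map $\ell:\C^n\to\C^{n-c}$ and every $\gamma>0$, there is no $x\in T$ with $A^\gamma(x)\in\lim_{\Delta(\gamma)}V_r$ and $\ell^\gamma(x)=0$. This is the case for generic leading coefficients.

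2) Let the $\Delta_{ij}$ be arbitrary polyhedra that miss the origin. Then the least multiplicity of $X$ over all subordinate matrices is the limit, as $K\to\infty$, of the above number for the polyhedra $\conv(\Delta_{ij}\cup KL)$.
\end{theor}

\begin{defin}\label{defnd}
Let $f=(f_e)_{e\in E}$ be subordinate to non-empty polyhedra $\Delta=(\Delta_e)$, and let a 1-form $\omega$ be subordinate to $\Delta_0\not\ni0$. The pair $(f,\omega)$ is \textit{non-degenerate} for $\varphi$ if, for every $\gamma>0$, every $x\in T$ and every component $N$ of $\CC(\varphi)$, the conditions
$$\bigl(f^\gamma(x),\xi\bigr)\in\lim\nolimits_{\Delta(\gamma)}N,\qquad \xi\cdot df^\gamma(x)+\tau\,\omega^\gamma(x)=0$$
imply $(\xi,\tau)=0$. The map $f$ is \textit{non-degenerate} if this holds with $\tau=0$. For matrices we take $\varphi=\one_{V_r}$.
\end{defin}

If $\Delta_{ij}=P_i+Q_j$, then $\lim_{\Delta(\gamma)}N_q=N_q$. The definition then says that $A^\gamma$ is transversal to the strata of rank at most $r$, and that $\omega^\gamma$ has no zeros on their preimages.

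For non-empty $J\subset\{1,\ldots,n\}$, let $E_J=\{e\mid\Delta_e^J\ne\varnothing\}$. We regard $f|_{\C^J}$ as a map to $\C^{E_J}$. Let $\varphi^J$ be the restriction of $\varphi$ to $\C^{E_J}$, and let $s_r^J$ be its series for $\varphi=\one_{V_r}$. We call $(f,\omega)$ \textit{completely non-degenerate} if its restriction to $\C^J$ is non-degenerate for $\varphi^J$ whenever $\Delta_0^J\ne\varnothing$. Generic pairs $(f,\omega)$ and $(f,dg)$ have this property (Lemma \ref{generic}). For convenient polyhedra $\varphi^J=\varphi$, and non-degeneracy implies complete non-degeneracy: give very large weights to the variables outside $J$.

\begin{theor}\label{theuler}
Let $A$ be subordinate to $\Delta=(\Delta_{ij})$, with $n$ and $r$ arbitrary.

1) Let $g$ be subordinate to $\Delta_0\not\ni0$, and let $(A,dg)$ be completely non-degenerate. Then the Milnor fiber of $g|_X$ has Euler characteristic
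$$\chi(\Delta_0,\Delta)=\sum_{J:\ \Delta_0^J\ne\varnothing}\ \sum_{\gamma}\Delta_0^J(\gamma)\,\vol_\gamma\frac{s_r^J(\Delta^J)}{1+\Delta_0^J},$$
where $\gamma$ runs over the primitive positive covectors on $\R^J$. For convenient polyhedra this equals $\sum_{J\ne\varnothing}\vol\bigl(s_r(\Delta^J)\,\Delta_0^J/(1+\Delta_0^J)\bigr)$.

2) Let all polyhedra be convenient, and let $(A,\omega)$ be non-degenerate. Then, in a punctured neighborhood of the origin, $A$ is transversal to the strata of rank at most $r$, and $\omega$ has no zeros on the strata of $X$. The radial index of $\mathrm{Re}\,\omega$ on $X$ equals $1-\chi(\Delta_0,\Delta)$.

3) Let the $\Delta_{ij}$ be convenient and the leading coefficients generic. Then the essential smoothing of $X$ has Euler characteristic $\sum_{J\ne\varnothing}\vol s_r(\Delta^J)$.
\end{theor}

See \cite{EG1} for the radial index on a stratified set. The \textit{essential smoothing} \cite{EG2} is the set $\{\rk(A-\varepsilon A_0)\leqslant r\}$ in a small ball, for a generic constant matrix $A_0$ and small $\varepsilon\ne0$. Part 3 thus extends Oka's formula for the Milnor number of a complete intersection. Both theorems are proved in Subsection \ref{ssproofs}.

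\subsection{Pipes and trees}\label{sspipes}

\begin{theor}\label{thpipes}
Suppose that $w_{ij}+w_{i'j'}>w_{ij'}+w_{i'j}$ for all $i<i'$, $j<j'$. Then
$$\psi_w\one_{V_r}=\sum_{\rk S\leqslant r}\one_{O_S}.$$
\end{theor}

Condition (\ref{monge}) says that $\Delta(\gamma)$ always lies in the closure of this cone of weights. Hence Theorem \ref{th0} follows from Theorems \ref{thmult}, \ref{theuler} and \ref{thpipes}.

The terms with $|S|=c$ are the reduced pipe dreams of the antidiagonal degeneration \cite{KM}. Sums over non-reduced pipe dreams are known to give Segre--Schwartz--MacPherson classes \cite{Su}, \cite{KZ2}, which correspond to weights of the form $w_{ij}=a_i+b_j$. Related degenerations of conormal varieties appear in \cite{KZ1}. We need the limit itself, for all weights in the cone, and we find it in Subsection \ref{sspipeproof}.

\begin{exa}
Let $m=2$, $k=3$, $r=1$. For $\Delta_{ij}=P_i$ we get $p_1(\Delta)=P_1^2+P_1P_2+P_2^2$. For the polygons of $x_1^2+x_2^3$ and $x_1^5+x_2^4$ the multiplicity is $6+8+20=34$, as in \cite{E1}. For $\Delta_{ij}=L$ we get
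$$s_1(\Delta)=\frac{3L^2+8L^3+9L^4+6L^5+L^6}{(1+L)^6}=3L^2-10L^3+24L^4+\ldots$$
So the smoothing of the cone over the twisted cubic ($n=4$) has Euler characteristic $6\cdot3-4\cdot10+24=2$.
\end{exa}

We now allow arbitrary weights. A \textit{pattern $\theta$ of rank 1} consists of a non-empty set $R$ of rows and a non-empty set $C$ of columns. For it we put $E_\theta=R\times C$ and $\chi_\theta=1$.

A \textit{pattern of rank 2} also includes a tree without vertices of valence 2, and a surjection of $R\sqcup C$ onto its leaves that is non-constant on $R$ and on $C$, taken up to isomorphism. Here $E_\theta\subset R\times C$ consists of the pairs sent to different leaves, and $\chi_\theta=\prod(-1)^{d-3}(d-3)!$, where $d$ runs over the valences of the inner vertices. For each edge $\epsilon$ between inner vertices, choose one of its two sides, and let $v_\epsilon\in\Z^{E_\theta}$ be the indicator of the pairs that lie entirely on that side. (Such trees describe the tropical variety of $V_2$; see \cite{MY}.)

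For either rank, let $H_\theta\subset\R^{E_\theta}$ be the space of arrays $(a_i+b_j)$. Consider the matrix whose rows are a lattice basis of $H_\theta$ and the vectors $v_\epsilon$. If $E\setminus S\subset E_\theta$ and the columns $E\setminus S$ form a square submatrix, let $d(\theta,S)$ be the absolute value of its determinant. Otherwise put $d(\theta,S)=0$.

\begin{theor}\label{thtrees}
1) Let $q\in\{1,2\}$, and let $\varphi$ be the indicator of the matrices of rank exactly $q$. For generic $w$ we have $\mu_S=\sum\chi_\theta\,d(\theta,S)$. The sum is over the patterns of rank $q$ for which the cone $H_\theta+\sum\R_{>0}v_\epsilon$ contains a point $v$ with $v_e=w_e$ for $e\notin S$ and $v_e>w_e$ for $e\in S\cap E_\theta$.

2) The multiplicity of $\Lambda_B$ in $\lim_wN_{m-q}$ equals that of $\Lambda_{E\setminus B}$ in $\lim_{-w}N_q$.
\end{theor}

Together with (\ref{ccr}), this makes Theorem \ref{thmult} combinatorial for arbitrary polyhedra when $r\leqslant2$ or $r\geqslant m-2$. It also gives the whole series $s_r$ when $r\leqslant 2$ or $m\leqslant5$. For $r\geqslant m-2$ it gives the components of degree less than $3(k-m+3)$, because $N_q$ contributes nothing below degree $\codim V_q$.

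The next statement shows that the Gr\"obner data cannot be removed from the general answer.

\begin{utver}\label{wild}
A matrix of generic forms of degrees $w_{ij}>0$ in $n\geqslant c$ variables defines a singularity of multiplicity $p_r(w)$. These numbers determine the cycles $\lim_wV_r$ for all generic $w$, and the tropical variety of $V_r$.
\end{utver}

By \cite[Section 7]{DSS}, a matroid of rank $r$ is realizable over $\C$ if and only if its cocircuit matrix lies in that tropical variety. So any answer to A for arbitrary polyhedra decides the realizability of all matroids of rank $r$. For the proofs see Subsection \ref{sstreeproof}.

\subsection{Covector fields with independent components}\label{ssforms}

Let $\Delta_{ij}$ and $M_1,\ldots,M_n$ be convenient. Let $H\subset\R^n\oplus\R^m\oplus\R^k$ be the hyperplane where the second and third groups of coordinates have equal sums, and put $d=\dim H$. Consider the following pairs $(\alpha,v)$ of lattice points of $H$:
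$$\alpha=v=(a,\e_i,\e_j),\ \ a\in\Delta_{ij};\qquad \alpha=(b+\e_l,0,0),\ \ v=(\e_l,0,0),\ \ b\in M_l.$$
Let $\delta\in H^*$ be a covector whose first $n$ coordinates are positive. Choose $d$ pairs such that $v_1,\ldots,v_d$ is a basis of $H$ and $\sum\delta(\alpha_i)$ is minimal, and put $\Pi(\delta)=\prod\delta(\alpha_i)$. Define $\Pi_0$ in the same way with all polyhedra replaced by $\R^n_+$, and extend $\Pi-\Pi_0$ by zero to $H^*$. Finally, put $\kappa(y)=m-\rk y$. This is $\Eu_{V_{m-1}}$, so $s_\kappa$ is given by Theorem \ref{thtrees}.

\begin{theor}\label{thforms}
Let $r=m-1$ and $c<n\leqslant2(k-m+2)$, and let $K$ be large. Let $a_{ij}$ and $\omega_l$ be generic polynomials of degree at most $K$, subordinate to $\Delta_{ij}$ and $M_l$. Then the real part of $\omega=\sum\omega_l\,dx_l$ has radial index
$$1-\sum_{J\ne\varnothing}\vol s_\kappa(\Delta^J)+(-1)^{n-c}\vol(\Pi-\Pi_0)$$
on $X$.
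\end{theor}

This is proved in Subsection \ref{ssformproof}.

\section{Preliminaries from microlocal and toric geometry}\label{s2}

\subsection{Constructible functions}\label{sscf}

We write $\chi(Z,\beta)$ for the Euler characteristic of $Z$ weighted by a constructible function $\beta$. The nearby cycle function $\psi_t\beta$ assigns to a zero of a function $t$ the weighted Euler characteristic of the Milnor fiber of $t$ at that point. We use four known facts.

(F1) Nearby cycles commute with proper direct images. On a product $Z\times\C$, with $Z$ smooth and $t$ the projection, $\CC(\psi_t\beta)=\lim_{t\to0}\CC(\beta|_{Z\times t})$. See \cite{Sa}, \cite{Gi}.

(F2) Let $U$ be the complement of a simple normal crossing divisor that contains $\{t=0\}$. Then $\psi_t\one_U=\sum_D\ord_D(t)\,\one_{D^\circ}$, where $D^\circ$ is a component $D$ minus all the others. See \cite{AC}.

(F3) Let a map $F$ be \textit{non-characteristic}, that is, $\xi\cdot dF(x)\ne0$ for every non-zero covector $(F(x),\xi)$ in the support of $\CC(\beta)$. Then $\CC(\beta\circ F)=F^*\CC(\beta)$. Here $F^*$ is the pullback under $(x,\xi)\mapsto(F(x),\xi)$, followed by the direct image under $(x,\xi)\mapsto(x,\xi\cdot dF)$, which is finite on the pulled back cycle. See \cite[Section 9.4]{KS}.

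(F4) For an algebraic constructible function $\beta$ on a torus $G$, the number $(-1)^{\dim G}\chi(G,\beta)$ is the intersection number of $\CC(\beta)$ with the graph of a generic invariant 1-form. See \cite{FK}.

By (F1), the components of $\lim_wN_V$ are conormal varieties of $t^w$-invariant varieties. Therefore $\sum w_ey_e\xi_e=0$ on this limit. With $\partial_\gamma=\sum\gamma_lx_l\,\partial/\partial x_l$, this gives
\begin{equation}\label{euler}
\xi\cdot df^\gamma(\partial_\gamma)=0\quad\mbox{whenever}\quad\bigl(f^\gamma(x),\xi\bigr)\in\lim\nolimits_{\Delta(\gamma)}N_V .
\end{equation}

\subsection{Toric families}\label{sstor}

Fix non-empty polyhedra $\Delta=(\Delta_e)$, and finitely many irreducible cones $W$ in $\C^E$ or $T^*\C^E$, including the components of $\CC(\varphi)$. Choose a simple subdivision of $\R^n_+$ such that, on each cone, $\Delta(\gamma)$ is linear and the corresponding weights stay in one closed cone of the Gr\"obner fan of each $W$. Let $\pi:Y\to\C^n$ be the associated toric map.

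On a maximal cone $\sigma$ we have $\Delta_e(\gamma)=\gamma(a_e)$ for a vertex $a_e$ of $\Delta_e$. Let $\E_e\subset\mathcal O_Y$ be the line bundle generated by $x^{a_e}$ on the chart of $\sigma$. Its equivariant Chern class is $-\Delta_e$. A subordinate map $f$ and its derivatives $x_l\partial f/\partial x_l$ are sections of $\E=\bigoplus\E_e$. The compact set $\pi^{-1}(0)$ consists of the points $\lim_{t\to0}t^\gamma x$ with $x\in T$ and $\gamma>0$.

\begin{lemma}\label{flat}
The closure $\mathcal W$ of $T\times W$ in $\E$, or in $\E\oplus\E^*$, is flat over $Y$. Its fiber over $\lim t^\gamma x$ can be identified with $\lim_{\Delta(\gamma)}W$ in such a way that the sections $f$ and $x_l\partial f/\partial x_l$ take the values $f^\gamma(x)$ and $x_l\partial f^\gamma/\partial x_l(x)$.
\end{lemma}

\textsc{Proof.} On the chart of $\sigma$, with coordinates $z$, the fiber coordinates are $y_ex^{-a_e}$ and $\xi_ex^{a_e}$. Take the reduced Gr\"obner basis of $W$ for a term order whose closed Gr\"obner cone contains the image of $\sigma$. Rewrite each element in the fiber coordinates and divide it by a monomial in $x$ to make the leading coefficient 1. Then all its coefficients lie in $\C[z]$. So the standard monomials span the quotient ring over $\C[z]$. They are independent, because they are independent over $T$. Thus the quotient is free and defines $\mathcal W$. The required identification is the limit of the maps $(y,\xi)\mapsto(t^{-\Delta(\gamma)}y,t^{\Delta(\gamma)}\xi)$ on the fibers over $t^\gamma x$. $\Box$

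We say that $f$ \textit{avoids} a cone $V\subset\C^E$ if $f^\gamma(T)$ misses $\lim_{\Delta(\gamma)}V$ for all $\gamma>0$.

\begin{lemma}\label{generic}
1) Non-degeneracy of $f$, non-degeneracy of $(f,\omega)$ and avoidance of $V$ are Zariski open conditions on the leading coefficients. Suppose that one of them holds for a member of a holomorphic family. Then the same condition without truncations and limits holds for all nearby members, at all points of $T$ in a fixed neighborhood of the origin.

2) A generic $f$ is non-degenerate, even among the maps supported at the vertices of the polyhedra. If $f$ is non-degenerate, then so is $(f,dg)$ for generic $g$. If $\codim V=n$, then a generic $f$, in either sense, avoids $V$.
\end{lemma}

\textsc{Proof.} 1) Include $\Delta_0$ in the construction of $Y$. By Lemma \ref{flat}, violations of the condition are the points over $\pi^{-1}(0)$ of a closed subset of $\PP(\E^*)$, $\PP(\E^*\oplus\E_0^*)$ or $Y$. Over $T$, this subset describes violations of the untruncated condition. Both claims follow, since these spaces are proper over $\C^n$.

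2) There are finitely many different truncations and limits. Each limit of a conormal variety lies in the union of the conormal bundles of the strata of a Whitney stratification. Evaluation of $f^\gamma$ at a point of $T$ is a surjective linear function of the coefficients at the vertices. By Sard's theorem, a generic $f^\gamma$ is therefore transversal to the strata, which gives non-degeneracy. In the same way, the preimage of $\lim_{\Delta(\gamma)}V$ is finite. It is invariant under $t^\gamma$, so it is empty.

For non-degenerate $f$, the covectors $\xi\cdot df^\gamma$ lie in the conormal bundles of the strata of a stratification of $T$. By (\ref{euler}), a solution with $\tau\ne0$ satisfies $g^\gamma(x)=0$. For generic $g$, zero is a regular value of $g^\gamma$ on all these strata, so there is no such solution. $\Box$

\subsection{Two consequences of A'Campo's formula}

Let $\beta$ be the germ of a constructible function on $(\C^n,0)$. For primitive $\gamma>0$, let $\beta^\gamma$ be the nearby cycle function of the family $\beta(t^\gamma x)$ on $T$. It descends to the quotient $T_\gamma$ of $T$ by the subgroup $\{t^\gamma\}$. If $\gamma$ generates a ray of a fan, then $T_\gamma$ is the corresponding orbit, and $\beta^\gamma$ is the nearby cycle function along it. The next lemma is in the spirit of \cite{E4}.

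\begin{lemma}\label{acampo}
If $\beta$ vanishes outside $T$, then
$$\psi_{x_1}\beta(0)=\sum_{\gamma>0\ \mathrm{primitive}}\gamma_1\,\chi(T_\gamma,\beta^\gamma).$$
\end{lemma}

\textsc{Proof.} By additivity and resolution of singularities, we may assume that $\beta=\rho_*\one_U$. Here $\rho$ is a proper map of a manifold, $U$ is the complement of a simple normal crossing divisor, and $\rho(U)\subset T$. For a component $D$ of the divisor, put $\gamma_D=(\ord_Dx_l)_l$. If $\gamma_D>0$, then $\rho(D)=0$. Otherwise $D^\circ$ misses $\rho^{-1}(0)$. By (F1) and (F2), the left hand side equals $\sum_{\gamma_D>0}\ord_D(x_1)\chi(D^\circ)$.

Fix $\gamma$ and a simple fan with the ray $\gamma$. After blowing up intersections of components, we can lift $\rho$ to the toric variety. This preserves the old sets $D^\circ$, and the new ones are torus bundles of Euler characteristic zero. The set $D^\circ$ maps to $T_\gamma$ if $\gamma_D=j\gamma$ with $j>0$, and misses $T_\gamma$ otherwise. Hence $\chi(T_\gamma,\beta^\gamma)=\sum_j\sum_{\gamma_D=j\gamma}j\chi(D^\circ)$. Multiply by $\gamma_1$ and sum over $\gamma$. $\Box$

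Next, let $U$ be a smooth variety with a simple normal crossing compactification $\overline U$. Let $y:U\to\C^E$ be a morphism such that $y_e$ has no zeros for $e\in E'$ and is identically zero for $e\notin E'$. A stratum $Z\subset\overline U$ of codimension $q$ lies on $q$ boundary divisors. Let $v_1,\ldots,v_q\in\Z^{E'}$ be the orders of $y$ along them. For $|E\setminus S|=\dim U$, the following lemma is essentially the formula of \cite{DFS} for the multiplicities of initial ideals.

\begin{lemma}\label{trop}
For generic $w$, the value of $\psi_w(y_*\one_U)$ on $O_S$ is zero unless $E\setminus S\subset E'$. In that case it equals
$$\sum_Z\chi(Z)\,\bigl|\det(v_{i,e})_{e\notin S}\bigr|.$$
The sum is over the strata of codimension $|E\setminus S|$ for which some $v\in\sum\R_{>0}v_i$ satisfies
\begin{equation}\label{hit}
v_e=w_e\ \mbox{ for } e\notin S,\qquad v_e>w_e\ \mbox{ for } e\in S\cap E'.
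\end{equation}
\end{lemma}

\textsc{Proof.} Take a smooth toroidal modification of $\overline U\times\C$ on which all the functions $t^{-w_e}y_e$ are morphisms to $\PP^1$. By (F1) and (F2), the desired function is the direct image of $\sum\ord_D(t)\one_{D^\circ}$.

A component $D$ with $\ord_Dt=h>0$ corresponds to a stratum $Z$, of some codimension $q$, and a primitive vector $(h\lambda,h)$ with $\lambda\in\Q^q_{>0}$. The set $D^\circ$ is a bundle of $q$-dimensional tori over $Z$. It maps to $O_S$ if $v=\sum\lambda_iv_i$ satisfies (\ref{hit}), and misses $O_S$ otherwise. In the first case the linear map $\lambda\mapsto(v_e)_{e\notin S}$ is surjective, because $w$ is generic. So the functions $t^{-w_e}y_e$, $e\notin S$, are independent monomials on the tori.

If $q>|E\setminus S|$, the fibers over $O_S$ have Euler characteristic zero. If $q=|E\setminus S|$, they are coverings of $Z$ of degree $|\det|/h$, because $\Z^q$ has index $h$ in $\Z^{q+1}/\Z(h\lambda,h)$. Conversely, each isolated solution $\lambda$ of (\ref{hit}) gives a component $D$, since every cone of the subdivision lies on one side of each hyperplane $v_e=w_e$. $\Box$

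\begin{rem}
Every constructible function is a combination of functions $y_*\one_U$. If $w_e$ is very large for some $e\in S$, only the terms with $y_e\equiv0$ contribute. Thus $\mu_S$ for $\varphi^J$ equals $\mu_{S\cup(E\setminus E_J)}$ for $\varphi$, with large weights outside $E_J$. So the series $s_r^J$ are determined by $s_r$.
\end{rem}

\section{Preimages of cones}\label{s3}

\subsection{The main formula}

In this subsection $\varphi$ is any dilation invariant constructible function on $\C^E$, and $f$ is subordinate to $\Delta$.

\begin{lemma}\label{base}
If $f$ is non-degenerate, then $(\varphi\circ f)^\gamma=(\psi_w\varphi)\circ f^\gamma$, where $w=\Delta(\gamma)$.
\end{lemma}

\textsc{Proof.} The maps $F_t(x)=t^{-w}f(t^\gamma x)$ form a holomorphic family with $F_0=f^\gamma$. We have $\varphi(f(t^\gamma x))=\varphi_t(F_t(x))$, where $\varphi_t(y)=\varphi(t^wy)$. The map $F_0$ is non-characteristic for the limit of each component of $\CC(\varphi_t)$. Hence, near any point of $T$, the maps $F_t$ are non-characteristic for small $t$, and the direct image in (F3) is finite on the whole family. Pullbacks and proper direct images commute with specialization of cycles \cite[Chapter 10]{Fu}. By (F1) and (F3),
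$$\CC\bigl((\varphi\circ f)^\gamma\bigr)=\lim F_t^*\CC(\varphi_t)=F_0^*\CC(\psi_w\varphi)=\CC\bigl((\psi_w\varphi)\circ F_0\bigr).\quad\Box$$

\begin{lemma}\label{orbit}
The components of $s_\varphi(\Delta)$ are well defined continuous piecewise polynomials. If $f$ is non-degenerate and $\gamma>0$ is primitive, then
$$\chi\bigl(T_\gamma,(\psi_{\Delta(\gamma)}\varphi)\circ f^\gamma\bigr)=\vol_\gamma s_\varphi(\Delta).$$
\end{lemma}

\textsc{Proof.} By linearity we may assume that $\CC(\varphi)$ is one conormal variety $N$. Choose $Y$ so that $\gamma$ generates a ray, and let $\mathcal N\subset\E\oplus\E^*$ be the closure of $T\times N$. It is invariant under $T$ and under dilations of $\xi$. Its equivariant class is a polynomial $Q(\hbar)$, whose coefficients are equivariant classes on $Y$, and where $\hbar$ is the weight of the dilations.

By flatness, the restriction of $Q$ to the fixed point of a cone $\sigma$ is the class of the fiber of $\mathcal N$. Take any chamber whose closure contains $\Delta(\sigma)$. The fiber degenerates equivariantly to the limit $\sum n_B\Lambda_B$ for that chamber, by \cite[Proposition 1.13]{St}. Hence
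$$Q_\sigma(\hbar)=\sum_Bn_B\prod_{e\in B}(-\Delta_e)\prod_{e\notin B}(\hbar+\Delta_e).$$
So $s_\varphi(\Delta)=Q(1)/c(\E^*)$, where $c$ is the total Chern class. This proves the first claim.

Let $D$ be the closure of $T_\gamma$. Put $P=\PP(\E^*\oplus\mathcal O)|_D$, with homogeneous coordinates $(\xi:h)$ and $\zeta=c_1(\mathcal O(1))$. The closure of $\mathcal N|_D$ in $\E\times_DP$ has class $Q(\zeta)$. Its refined pullback by the section $f$ is an $(n-1)$-dimensional cycle class $Z$. It is supported on the set $C\subset P$ where $(f,\xi)\in\mathcal N$, and its class in $P$ is $Q(\zeta)$.

In the basis $dx_l/x_l$, the covector $\Phi=\xi\cdot df$ is a section of $\mathcal O(1)\otimes\C^n$. By Lemma \ref{flat} and (\ref{euler}), its values on the part of $C$ over the orbit of a cone $\tau\ni\gamma$ are orthogonal to $\tau$. Choose a generic $\lambda\in\gamma^\perp$, which is an invariant 1-form on $T_\gamma$. Consider the section $\Phi-h\lambda$ of the rank $n-1$ bundle $\mathcal O(1)\otimes\gamma^\perp$ on $C$.

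By non-degeneracy, its zeros have $h\ne0$. They lie over $T_\gamma$, because $\lambda$ is not orthogonal to any larger cone. Over $T_\gamma$, the image of $Z\cap\{h=1\}$ under $\Phi$ is the characteristic cycle of our function, by (F3). So the zeros are the intersections of this cycle with the graph of $\lambda$. Their number is
$$\int_P\zeta^{n-1}Q(\zeta)=\int_D\frac{Q(1)}{c(\E^*)}=(-1)^{n-1}\vol_\gamma s_\varphi(\Delta).$$
It remains to apply (F4). $\Box$

\begin{theor}\label{main}
If $(f,dg)$ is completely non-degenerate for $\varphi$, then the Euler characteristic of the Milnor fiber of $g$, weighted by $\varphi\circ f$, equals
$$\sum_{J:\ \Delta_0^J\ne\varnothing}\ \sum_{\gamma>0\ \mathrm{primitive}}\Delta_0^J(\gamma)\,\vol_\gamma\frac{s_{\varphi^J}(\Delta^J)}{1+\Delta_0^J}.$$
\end{theor}

\textsc{Proof.} Decompose $\C^n$ into coordinate tori. The Milnor fiber misses those with $\Delta_0^J=\varnothing$. So it suffices to show that, for non-empty polyhedra, the torus $T$ contributes the term $J=\{1,\ldots,n\}$.

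Add a variable $x_0$, and let $\beta$ be the pullback of $\varphi\otimes\one_{\{0\}}$ under the map $(f,x_0-g)$, set equal to zero outside $(\C^*)^{n+1}$. The desired contribution is $\psi_{x_0}\beta(0)$. The truncation of $x_0-g$ with respect to $(\gamma_0,\gamma)$ is $x_0$, $x_0-g^\gamma$ or $-g^\gamma$, according as $\gamma_0$ is less than, equal to or greater than $\Delta_0(\gamma)$. Hence $(f,x_0-g)$ is non-degenerate, and Lemmas \ref{acampo} and \ref{base} apply.

In the first case $\beta^{(\gamma_0,\gamma)}=0$. In the third case this function does not depend on $x_0$, so its Euler characteristic is zero. In the second case $(\gamma_0,\gamma)$ is primitive if and only if $\gamma$ is, and the function is supported on the graph of $g^\gamma$. Thus
$$\psi_{x_0}\beta(0)=\sum_\gamma\Delta_0(\gamma)\,\chi\bigl(T_\gamma\setminus\{g^\gamma=0\},\ (\psi_{\Delta(\gamma)}\varphi)\circ f^\gamma\bigr).$$
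Now apply Lemma \ref{orbit} to the map $(f,g)$ and the function $\varphi\otimes\one_{\C^*}$, whose series is $s_\varphi(w)/(1+w_0)$. $\Box$

\begin{sledst}\label{smooth}
Let $\varphi$ vanish at a generic point, let the $\Delta_e$ be convenient, and let the leading coefficients of $f$ and a vector $y^0\in\C^E$ be generic. Then the Euler characteristic of a small ball, weighted by $\varphi(f-\varepsilon y^0)$, equals $\sum_{J\ne\varnothing}\vol s_\varphi(\Delta^J)$ for small $\varepsilon\ne0$.
\end{sledst}

\textsc{Proof.} Apply the theorem to the map $f(x)-x_0y^0$ and the function $x_0$. Their support functions are $\min(\gamma_0,\Delta_e(\gamma))$ and $\gamma_0$. The $x_0$-axis contributes $\varphi(-y^0)=0$. We must show that $J\cup\{0\}$ contributes $\vol s_\varphi(\Delta^J)$, and we may assume that $J=\{1,\ldots,n\}$.

Let $P(\gamma)$ and $P'(\gamma_0,\gamma)$ be the components of degree $n$ of $s_\varphi(\Delta)$ and of $s_\varphi(\min(\gamma_0,\Delta))$. Both vanish on the boundaries of their orthants, and we extend them by zero. By (V1) the denominator $1+\gamma_0$ can be omitted. By (V2) for the linear function $\gamma_0$, the contribution is
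$$\sum_{\delta>0}\delta_0\vol_\delta P'=-\sum_{\delta\not>0}\delta_0\vol_\delta P'.$$
The terms with $\delta_0\leqslant0$ vanish. Near any other $\delta$ on the right we have $P'(\gamma_0,\gamma)=P(\gamma)$, which is piecewise polynomial on a product fan. By (V1) only $\delta=(1,0)$ remains, and $\vol_{(1,0)}P'=-\vol P$ by definition. $\Box$

\subsection{Proofs of Theorems \ref{thmult} and \ref{theuler}}\label{ssproofs}

\textsc{Proof of Theorem \ref{theuler}.} Part 1 is Theorem \ref{main} for $\varphi=\one_{V_r}$, together with (V2). Part 3 is Corollary \ref{smooth}.

By (\ref{ccr}), all the varieties $N_0,\ldots,N_r$ are components of $\CC(\one_{V_r})$. So Lemma \ref{generic}(1), applied on each coordinate subspace, gives the first claim of Part 2. Choose $g$ such that $(A,dg)$ is non-degenerate. Then $(A,(1-\theta)\omega+\theta\,dg)$ is non-degenerate for all but finitely many $\theta\in\C$. Join $0$ to $1$ by a path that avoids these values. By the same lemma, the corresponding forms have no zeros on the strata of $X$ in a common punctured ball. Their radial indices are therefore equal. For $dg$ the index is 1 minus the Euler characteristic of the Milnor fiber \cite{EG1}. $\Box$

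\medskip
\textsc{Proof of Theorem \ref{thmult}.} 1) Put $f=(A,\ell)$, with $\ell$ subordinate to $L$, and put $V=V_r\times\{0\}$. This cone has codimension $n$. Let $i(f)$ be the colength of the pullback of its ideal. Since $V_r$ is Cohen--Macaulay, $i(f)$ is the multiplicity of $X$ for generic $\ell$, and is at least that multiplicity for every $\ell$. When finite, it is also the degree of the map $(x,v)\mapsto f(x)-v$ on the germ $\C^n\times V$, so it obeys the law of conservation of number.

The series of $\one_V$ begins in degree $n$ with $L^{n-c}p_r(\Delta)$. By Corollary \ref{smooth}, $i(f_1)=\nu:=\vol(L^{n-c}p_r(\Delta))$ for generic $f_1$. Consider the pencil $f_\theta=(1-\theta)f+\theta f_1$. By Lemma \ref{generic}, all but finitely many of its members avoid $V$. Avoidance passes to coordinate subspaces, since the polyhedra are convenient. So for these members $f_\theta^{-1}(V)=\{0\}$ in a ball that is locally independent of $\theta$, and they all have $i(f_\theta)=\nu$. Consequently $i(f)\geqslant\nu$ for every subordinate $f$, with equality if $f$ avoids $V$.

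Suppose that $f$ does not avoid $V$ and that $i(f)<\infty$. Then the section $f$ meets the closure $\mathcal V$ of $T\times V$ over a point of $\pi^{-1}(0)$, in the chart of some cone $\sigma$. Approximate the intersection point by points of $\mathcal V$ over $T$. The monomials $x^{a_e}$ generate the bundles $\E_e$ on this chart. By adding small multiples of them to the $f_e$, we obtain a subordinate map $\tilde f$, arbitrarily close to $f$, that sends a point of $T$ arbitrarily close to the origin into $V$. Hence $i(f)\geqslant i(\tilde f)+1>\nu$.

2) By Part 1, the number $\nu_K$ for the enlarged polyhedra is the least multiplicity in a class of matrices that shrinks as $K$ grows. All these classes contain the matrices subordinate to $\Delta$. So $\nu_K$ is non-decreasing, and its limit $\nu$ is a lower bound.

Suppose that $\nu<\infty$, and take $K>\nu$ with $\nu_K=\nu$. By Lemma \ref{generic}(2), the colength $\nu$ is attained by a matrix supported at the vertices of the enlarged polyhedra. The ideal $I$ generated by its minors and $\ell$ contains $\mathfrak m^\nu$, so $\mathfrak m^K\subset\mathfrak mI$. The terms outside $\Delta_{ij}$ have degree $K$. By Nakayama's lemma, deleting them does not change $I$. $\Box$

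\subsection{Proof of Theorem \ref{thpipes}}\label{sspipeproof}

Let $\mathcal M$ be the open convex cone of weights in the theorem.

\textbf{The limit is constant on $\mathcal M$.} We use partial sums of the products $y_e\xi_e$, similar to the fluxes of \cite{KZ2}. Let $w\in\mathcal M$, and let $N$ be one of the varieties (\ref{conormal}). A point of $\lim_wN$ is the limit of a sequence $(t^{-w}y,t^w\xi)$ with $(y,\xi)\in N$ and $t\to0$.

Split the matrices into four blocks, after row $p<m$ and column $q<k$. Let $w'_{ij}$ be the average of $w_{ij}-w_{i'j}-w_{ij'}+w_{i'j'}$ over $i'\in\{p,p+1\}$ and $j'\in\{q,q+1\}$. Then $w'$ is positive on the diagonal blocks and negative on the other two, and $w'-w$ has the form $(a_i+b_j)$. Rescaling the rows and columns of $y$, and inversely those of $\xi$, preserves $N$ and the products $y_e\xi_e$. So we may replace $w$ by $w'$. Then the blocks $y^{11}$, $y^{22}$, $\xi^{12}$, $\xi^{21}$ tend to zero.

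Put $G=y^{11}(\xi^{11})^\top$. By (\ref{conormal}), $G=-y^{12}(\xi^{12})^\top$ and $(\xi^{11})^\top y^{12}=-(\xi^{21})^\top y^{22}$. Therefore
$$G^2=y^{11}(\xi^{21})^\top y^{22}(\xi^{12})^\top\longrightarrow0 .$$
So the eigenvalues of $G$ tend to zero, and so does its trace $\sum_{i\leqslant p,\,j\leqslant q}y_{ij}\xi_{ij}$. For $p=m$ or $q=k$ this sum vanishes on $N$. It follows that $y_e\xi_e=0$ on $\lim_wN$ for every $e$.

By dimension, $\lim_wN$ is a combination of the $\Lambda_B$. It is torus invariant, so it does not change under small perturbations of $w$. As $\mathcal M$ is connected, $\lim_wN$ and $\psi_w\one_{V_r}$ are constant on it.

\textbf{Computation of the limit.} Add the cells one at a time, row by row from the bottom, and from left to right in each row. Give them negative weights whose absolute values grow very fast in this order. Among the four corners of a subrectangle, the north-east one is added last, so this weight lies in $\mathcal M$. By \cite[Proposition 1.13]{St}, the corresponding limit is obtained by degenerating one variable at a time, starting from the last.

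At each stage the added cells are bounded by a lattice path from the north-west corner to the south-east corner. Number its edges $1,\ldots,m+k$ along the path. For a matrix $y$ supported on the added cells, let $U(y)\subset\C^{m+k}$ consist of the vectors $z$ that have the coordinate $u_i$ on the vertical edge in row $i$, and $\sum_iu_iy_{ij}$ on the horizontal edge in column $j$, for some $u\in\C^m$. Adding a cell $e$ replaces two consecutive coordinates $(z_p,z_{p+1})$ by $(y_ez_p+z_{p+1},\,z_p)$.

Call $p$ a \textit{pivot} of $U$ if $z_p$ is not a combination of $z_1,\ldots,z_{p-1}$ on $U$. Initially the pivots are $1,\ldots,m$. At the end, the number of pivots among $1,\ldots,k$ is $\rk y$. For a function $F$ on the subsets of $\{1,\ldots,m+k\}$, let $\varphi_F(y)$ be its value on the set of pivots of $U(y)$.

Let $e$ be the last added cell, and write $y=(y',y_e)$. Let $\varphi'_F(y')$ be the function of the previous stage, and let $\sigma$ be the transposition $(p,p+1)$. We claim that the nearby cycle function of the family $\varphi_F(y',y_e/t)$ is
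\begin{equation}\label{rec}
\one_{\{y_e\ne0\}}\,\varphi'_F(y')+\one_{\{y_e=0\}}\,\varphi'_{F\circ\sigma}(y').
\end{equation}

The spaces $U(y')$ are exactly those on which the vertical coordinates are free and each horizontal coordinate is a combination of later vertical ones. They form a Schubert cell, which is preserved by the substitutions $z_p\mapsto z_p+hz_{p+1}$. This defines an algebraic action $h\mapsto\vartheta_h$ of $\C$ on the variables $y'$. For $y_e\ne0$, the pairs $(y_ez_p+z_{p+1},z_p)$ and $(z_p+z_{p+1}/y_e,z_{p+1})$ give the same pivots. Hence
$$\varphi_F(y',y_e/t)=\varphi'_F(\vartheta_{t/y_e}y').$$
Extend the family by zero to $y_e=\infty$. By this equality, it is trivial over $y_e\in\PP^1\setminus\{0\}$. Its nearby cycle function is thus $\varphi'_F(y')$ for $y_e\in\C^*$, and zero at $\infty$.

Since $\chi(\C^*)=0$, the direct image along $\PP^1$ and (F1) show that the value at $y_e=0$ is $\chi(\C,\varphi_F(y',\cdot))$. To compute it, note that adding the cell does not affect the pivots other than $p$ and $p+1$. There are three cases for $U(y')$.
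\begin{itemize}
\item If both or neither of $p$, $p+1$ are pivots, nothing changes.
\item If only $p+1$ is a pivot, it moves to $p$ for every $y_e$.
\item If only $p$ is a pivot, it moves to $p+1$ for exactly one value of $y_e$. It stays at $p$ for the other values, which form a set of Euler characteristic zero.
\end{itemize}
In all cases the result is $\varphi'_{F\circ\sigma}(y')$, which proves (\ref{rec}).

Both terms of (\ref{rec}) are exterior products, so we can repeat the argument for $y'$. At the end, the value on $O_S$ is that of $F$ on the image of $\{1,\ldots,m\}$ under the transpositions of the cells of $S$, applied in order. A transposition carries west to east and south to north, as a crossing does. The identity acts as a pair of elbows. So this image has $\rk S$ elements among $1,\ldots,k$, and the theorem follows. $\Box$

\subsection{Proofs of Theorem \ref{thtrees} and Assertion \ref{wild}}\label{sstreeproof}

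\textsc{Proof of Theorem \ref{thtrees}.} Fix the sets $R$ and $C$ of non-zero rows and columns. The matrices of rank 1 then form a torus $G$ whose space of cocharacters is $H_\theta$.

A matrix of rank 2 has the form $y_{ij}=\det(u_i,u'_j)$, with non-zero vectors $u_i,u'_j\in\C^2$. It determines the configuration of the corresponding points of $\PP^1$ up to projective equivalence. Fix the partition of $R\sqcup C$ into $b$ classes of coinciding points. Each of $R$ and $C$ meets at least two classes. The matrices with these data are parametrized bijectively by $G\times M_{0,b}$, where $G$ rescales the rows and columns, and $M_{0,2}$ is a point.

Compactify by $(\PP^1)^{\dim G}\times\overline M_{0,b}$. A stratum of non-zero Euler characteristic is the product of a fixed point of $G$ and the stratum $\prod M_{0,d}$ of a tree. Its Euler characteristic is $\chi_\theta$. Near the divisor of an edge $\epsilon$, the points on one side of $\epsilon$ collide to first order. So the order of $y$ along this divisor is $v_\epsilon$ modulo the lattice of $H_\theta$. The cones of the fixed points of $G$ subdivide $H_\theta$. Part 1 now follows from Lemma \ref{trop}.

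By (\ref{conormal}), interchanging $y$ and $\xi$ takes $N_q$ to $N_{m-q}$. It also takes $w$ to $-w$ and $\Lambda_B$ to $\Lambda_{E\setminus B}$. This gives Part 2. $\Box$

\medskip
\textsc{Proof of Assertion \ref{wild}.} For $\Delta_{ij}=w_{ij}L$ we have $p_r(\Delta)=p_r(w)L^c$, and $\vol L^n=1$. This gives the multiplicity. Every chamber contains positive vectors, and the polynomial $p_r$ on a chamber determines its coefficients $\mu_S$, $|S|=c$.

Compute these coefficients by Lemma \ref{trop}. Only the dense stratum $U$ of $V_r$ contributes, through the point strata of $\overline U$. Their cones of dimension $\dim V_r$ cover the tropical variety \cite{ST}. Fix generic numbers $w_e$ for $e\notin S$, and let $w_e$ range over a generic interval for each $e\in S$. The alternating sum of $\mu_S$ over the corners of this box counts, with positive weights, the cones that meet the box and project injectively to $\R^{E\setminus S}$. Each cone projects injectively for some $S$. So the tropical variety consists of the points near which there are arbitrarily small boxes with a non-zero sum. $\Box$

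\subsection{Proof of Theorem \ref{thforms}}\label{ssformproof}

We write the local count as the difference of two global ones, following an idea of Khovanskii used in \cite{E1}. Let $(A',\omega')$ be a small generic perturbation of $(A,\omega)$ that involves all monomials of degree at most $K$. Put $Z=\{(x,[u])\mid uA(x)=0\}\subset\C^n\times\PP^{m-1}$, and define $Z'$ in the same way. By Bertini's theorem $Z'$ is smooth, and so is $Z$ over $x\ne0$. Since $n\leqslant2(k-m+2)$, the projection $Z\to X$ is an isomorphism over a small punctured ball.

Let $Z'_0$ be the part of $Z'$ over this ball, and let $\nu$ be the number of zeros of $\omega'$ on it. The Poincar\'e--Hopf theorem shows that the radial index equals
$$1-\chi(Z'_0)+(-1)^{n-c}\nu$$
(cf. \cite{EG2}). The manifold $Z'_0$ is the same for all small generic perturbations, and its fiber over $x$ has Euler characteristic $\kappa(A'(x))$. So Corollary \ref{smooth} gives $\chi(Z_0')=\sum_J\vol s_\kappa(\Delta^J)$. It remains to find $\nu$.

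The zeros of $\omega$ on $Z$ correspond to the solutions of
\begin{equation}\label{lagr}
(A(x),\xi)\in N_{m-1},\qquad\xi\cdot dA(x)=\omega(x),
\end{equation}
where $\xi_{ij}=u_iu'_j$ and $u'$ is the Lagrange multiplier. Fix $x\ne0$ and $(y,\xi)\in N_{m-1}$. Then the equations $A(x)=y$ and $\xi\cdot dA(x)=\omega(x)$ are $mk+n$ independent linear conditions on the coefficients, and $mk+n=\dim(\C^n\times N_{m-1})$. Hence the solutions with $x\ne0$ are finite in number and simple, and all coordinates of $x$ and $\xi$ are non-zero at them. The same holds for all solutions for $(A',\omega')$.

Apply the same count to the parts of degree $K$. The solutions of (\ref{lagr}) with $x\neq0$ then form a finite set invariant under dilations, so there are none. The part of degree $K$ of $A$ is also transversal to the rank strata outside the origin. Consequently no solution comes from infinity under the perturbation. So $\nu$ is the number of solutions for $(A',\omega')$ minus the number of solutions with $x\ne0$ for $(A,\omega)$.

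These solutions are the zeros of the 1-form $d\bigl(\sum u_ia_{ij}(x)u'_j\bigr)-\omega$ on the torus with character lattice $H\cap\Z^{n+m+k}$. In the invariant basis, this form is a generic combination of the vector monomials $v\cdot(x,u,u')^\alpha$, over the pairs $(\alpha,v)$ of Subsection \ref{ssforms} with $|a|,|b|\leqslant K$.

We use the theorem of Kaveh, Khovanskii and Spink \cite{KKS} (see also \cite{E5}). It states that the number of zeros of such a combination is $d!$ times the mixed volume of the virtual polytopes whose support functions are the weights $\delta(\alpha_1)\leqslant\ldots\leqslant\delta(\alpha_d)$ of a basis of minimal weight. By (V3), $\nu=\vol(\Pi^K-\Pi_0^K)$. Here $\Pi^K$ and $\Pi^K_0$ are defined on all of $H^*$ by the pairs with $|a|,|b|\leqslant K$.

A pair can be discarded if its vector is a combination of the vectors of retained pairs of no greater weight. Let $\gamma$ consist of the first $n$ coordinates of $\delta$.

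Suppose that $\gamma$ is positive. Then the points $b$ of large degree can be discarded. So can the points $a$ of large degree, since $a=2(a-\e_l)-(a-2\e_l)$ for a large coordinate $a_l$. Thus $\Pi^K=\Pi$ and $\Pi_0^K=\Pi_0$.

Otherwise, let $\gamma_l\leqslant0$ be the least coordinate of $\gamma$. The minimum of $\gamma$ on the simplex of degree at most $K$ is attained at $K\e_l$. Every lattice point $a$ of this simplex is an affine combination of $K\e_l$ and those of its neighbors $K\e_l-\e_l$, $K\e_l-\e_l+\e_{l'}$ whose weight is at most $\gamma(a)$. For large $K$ these points lie in all the polyhedra, so $\Pi^K=\Pi^K_0$.

Hence $\Pi^K-\Pi_0^K$ is the extension of $\Pi-\Pi_0$ by zero, and $\nu=\vol(\Pi-\Pi_0)$. $\Box$

\end{document}
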